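\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\ox}{\mathcal{O}(X)}
\newcommand{\px}{\mathcal{P}_{\mathcal{H}}(X)}

\begin{document}

\title[Atomic $C^*$-extreme POVMs]{A short proof that atomic $C^*$-extreme
positive operator valued measures are spectral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Bhat and Kumar proved that an atomic normalized positive operator
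valued measure (POVM) is $C^*$-extreme exactly when it is spectral. We derive
this directly from the definition. If $S$ is the value of a $C^*$-extreme POVM
on an atom, one explicit decomposition shows that $S$ is unitarily equivalent
to the operator obtained by deleting its spectral part in $[0,c]$, for any
$0<c<1$. Hence $S$ is a projection. No dilation, Radon--Nikodym theorem or
characterization of $C^*$-extreme points is used. The description of
$C^*$-extreme unital completely positive maps on commutative $C^*$-algebras
with countable spectrum follows.
\end{abstract}

\maketitle

\section{Introduction}

A convex set is usually understood through its extreme points. When the set
consists of operators, or of operator valued maps, one may take operators as
the coefficients of convex combinations. This leads to $C^*$-convexity, which
was introduced by Loebl and Paulsen \cite{LP} and developed by Hopenwasser,
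Moore and Paulsen \cite{HMP}. Farenick and Morenz \cite{FM} carried the notion
over to unital completely positive (UCP) maps. They found that the matrix
valued $C^*$-extreme maps on a commutative $C^*$-algebra are the
$*$-homomorphisms, and that this fails on infinite dimensional Hilbert spaces,
the Toeplitz map on $C(\mathbb{T})$ being $C^*$-extreme.

In the commutative case the question is one about positive operator valued
measures (POVMs); see \cite{Gregg} and \cite{FPS}. Gregg \cite{Gregg} showed
that a value of a $C^*$-extreme POVM on a compact Hausdorff space is either a
projection or has spectrum $[0,1]$. Banerjee, Bhat and Kumar \cite{BBK} ruled
out the second possibility for atomic POVMs. Their main theorem (Theorem 3.11,
\cite{BBK}) says that, on a separable Hilbert space, \emph{an atomic normalized
POVM is $C^*$-extreme if and only if it is a spectral measure}. This was new
even for POVMs on finite sets. Later work includes \cite{BK}, which relates
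$C^*$-extreme maps to factorization in nest algebras, and \cite{GMR}, which
treats maps into finite von Neumann algebras by means of the trace. We know of
no proof of the atomic theorem other than that of \cite{BBK}.

That proof has two parts. First, Naimark's dilation theorem and a
Radon--Nikodym theorem are used to obtain POVM versions of the extremality
criteria of Farenick and Zhou \cite{FZ} and Zhou \cite{Zhou}. Then the POVM is
reweighted on an atom $E$ by the operator $f_{r,s}(\mu(E))$, where
\[
 f_{r,s}(t)=\frac{r(1-t)}{(1-r)t}\quad\text{on }[r,s],\qquad
 f_{r,s}(t)=1\quad\text{elsewhere},\qquad 0<r<s<1.
\]
These weights are bounded away from zero, and are designed so that
renormalization collapses $[r,s]$ to a point. A polar decomposition and the
spectral mapping theorem for Borel functions then produce a gap in the
spectrum of $\mu(E)$.

Our purpose is to give a proof that needs neither the criteria nor these
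weights. From \cite{BBK} we keep the plan of modifying $\mu$ on $E$ by a
function of $\mu(E)$ and comparing spectra. The new point is that one can
simply \emph{delete} the part of the atom on which $\mu(E)\leq c$. The total
mass stays invertible because $c<1$. Moreover, renormalization acts only on the
deleted spectral subspace, so it leaves the remaining part of $\mu(E)$
unchanged and there is nothing to compute.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:main} we
prove the atomic theorem (Theorem \ref{thm:atomic}), and obtain along with it
the results of \cite{BBK} on commutative ranges and on finite dimensional
spaces. Section \ref{sec:ucp} gives the application to UCP maps.

\begin{convention*}
Throughout, $\h$ is a complex Hilbert space, separable only where this is
stated, and $I$ is the identity of $\bh$. The spectrum of an operator $S$ is
written $\sigma(S)$. We fix a set $X$ with a $\sigma$-algebra $\ox$ containing
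the singletons.
\end{convention*}

\section{Preliminaries on POVMs}\label{sec:prelim}

A \emph{POVM} is a map $\mu$ from $\ox$ to the positive operators on $\h$ which
is countably additive in the weak operator topology. It is \emph{normalized} if
$\mu(X)=I$, and \emph{spectral} if in addition all its values are projections.
We write $\px$ for the set of normalized POVMs.

\begin{definition}
A set $E\in\ox$ is an \emph{atom} for $\mu$ if $\mu(E)\neq0$ and
$\mu(A)\in\{0,\mu(E)\}$ for all measurable $A\subseteq E$. We call $\mu$
\emph{atomic} if each measurable set of non-zero measure contains an atom.
\end{definition}

If $X$ is countable, then a set of non-zero measure contains a singleton of
non-zero measure. So all POVMs on $X$ are atomic in this case.

\begin{definition}\label{def:extreme}
A \emph{proper $C^*$-convex combination} is an expression
$\mu=\sum_{i=1}^nT_i^*\mu_i(\cdot)T_i$ in which $\mu_i\in\px$, the $T_i\in\bh$
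are invertible, and $\sum_iT_i^*T_i=I$. We say that $\mu\in\px$ is
\emph{$C^*$-extreme} if in every such expression for $\mu$, each $\mu_i$ equals
$U_i\mu(\cdot)U_i^*$ for some unitary $U_i$.
\end{definition}

We shall use the following elementary fact. For a projection $P$,
\begin{equation}\label{eq:order}
 0\leq R\leq P\quad\Longrightarrow\quad R=RP=PR.
\end{equation}
Indeed $(I-P)R(I-P)=0$, so $R^{1/2}(I-P)=0$. In particular, two projections
whose sum is at most $I$ are orthogonal.

\section{$C^*$-extreme POVMs}\label{sec:main}

\subsection{Two consequences of the definition}
Both statements in this subsection are known. The first is a form of the easy
half of Zhou's criterion (Theorem 3.1.5, \cite{Zhou}). For the second see
(Proposition 1.2, \cite{FM}) and (Corollary 3.5, \cite{BBK}). We prove them
directly.

\begin{lemma}\label{lem:subtract}
Let $\mu\in\px$ be $C^*$-extreme. Suppose that $\rho$ and $\mu-\rho$ are POVMs
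and that $\|\rho(X)\|<1$. Then $\mu$ is unitarily equivalent to
\[
 \mu_-=(I-\rho(X))^{-1/2}\,(\mu-\rho)(\cdot)\,(I-\rho(X))^{-1/2}.
\]
\end{lemma}

\begin{proof}
The operators $T_\pm=(I\pm\rho(X))^{1/2}$ are invertible, and
$\mu_\pm=T_\pm^{-1}(\mu\pm\rho)(\cdot)T_\pm^{-1}$ belong to $\px$. Thus
\[
 \mu=\tfrac12\,T_+\mu_+(\cdot)T_++\tfrac12\,T_-\mu_-(\cdot)T_-
\]
is a proper $C^*$-convex combination, with coefficients $T_\pm/\sqrt2$.
\end{proof}

\begin{proposition}\label{prop:spectral}
Spectral measures are $C^*$-extreme.
\end{proposition}

\begin{proof}
Let $T^*\nu(\cdot)T$ be one term of a proper $C^*$-convex combination for a
spectral measure $\mu$. Write $T=U|T|$, where $U$ is unitary. Given $A\in\ox$,
put $P=\mu(A)$. Then $|T|^2$ is the sum of the positive operators
\[
 T^*\nu(A)T\leq P\qquad\text{and}\qquad T^*\nu(X\setminus A)T\leq I-P.
\]
By \eqref{eq:order}, $P|T|^2=T^*\nu(A)T=|T|^2P$. So $P$ commutes with $|T|$,
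and
\[
 |T|\,U^*\nu(A)U\,|T|=|T|\,P\,|T|.
\]
Cancelling $|T|$ gives $\nu(A)=U\mu(A)U^*$.
\end{proof}

\subsection{Deleting a spectral part}
The next statement is (Theorem 3.8, \cite{BBK}), and its proof is the main
point of this note.

\begin{theorem}\label{thm:key}
Let $\mu\in\px$ be $C^*$-extreme and let $E\in\ox$. If $S=\mu(E)$ commutes with
$\mu(A)$ for every measurable $A\subseteq E$, then $S$ is a projection.
\end{theorem}

\begin{proof}
Fix $0<c<1$ and let $Q$ be the spectral projection of $S$ for $[0,c]$. Since
$Q$ commutes with every $\mu(A\cap E)$, both
\[
 \rho(A)=Q\,\mu(A\cap E)\qquad\text{and}\qquad
 (\mu-\rho)(A)=\mu(A\setminus E)+(I-Q)\,\mu(A\cap E)
\]
define POVMs. Also $\|\rho(X)\|=\|QS\|\leq c<1$. By Lemma \ref{lem:subtract},
$S$ is unitarily equivalent to
\[
 \mu_-(E)=(I-QS)^{-1}(I-Q)S=(I-Q)S,
\]
where the last equality holds because $I-QS$ is the identity on the range of
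$I-Q$. Now $(I-Q)S$ vanishes on the range of $Q$, and lies between $cI$ and $I$
on the range of $I-Q$. Hence $\sigma(S)\subseteq\{0\}\cup[c,1]$. Letting
$c\to1$, we get $\sigma(S)\subseteq\{0,1\}$.
\end{proof}

Together with Proposition \ref{prop:spectral}, this gives (Theorem 3.9,
\cite{BBK}).

\begin{corollary}
A normalized POVM whose values commute with one another is $C^*$-extreme if and
only if it is spectral.
\end{corollary}

\subsection{The atomic case}
It remains to exhaust each measurable set by atoms, much as in \cite{BBK}.

\begin{theorem}\label{thm:atomic}
Let $\mu\in\px$. Suppose that $\mu$ is atomic and $\h$ is separable, or that
$X$ is countable. Then $\mu$ is $C^*$-extreme if and only if it is spectral.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop:spectral}. For the other, let $\mu$ be
$C^*$-extreme and let $A\in\ox$. By Zorn's lemma there is a maximal family
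$\{E_j\}$ of disjoint atoms contained in $A$. An atom satisfies the hypothesis
of Theorem \ref{thm:key}, so the $\mu(E_j)$ are non-zero projections. They are
mutually orthogonal, since $\mu(E_j)+\mu(E_k)\leq I$ for $j\neq k$. The family
is therefore countable if $\h$ is separable, and it is clearly countable if $X$
is. So $A\setminus\bigcup_jE_j$ is measurable. By maximality it contains no
atom, and since $\mu$ is atomic under either hypothesis, it has measure zero.
Thus $\mu(A)=\sum_j\mu(E_j)$ is a projection.
\end{proof}

\subsection{The finite dimensional case}
Lemma \ref{lem:subtract} also yields (Theorem 3.13, \cite{BBK}), which extends
results of \cite{FM} and \cite{FPS}. This is not needed for Theorem
\ref{thm:atomic}. Scalar reweighting appears in \cite{Gregg}, and traces are
used for a similar purpose in \cite{GMR}.

\begin{theorem}
If $\dim\h<\infty$, then every $C^*$-extreme $\mu\in\px$ is spectral.
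\end{theorem}

\begin{proof}
Let $E\in\ox$ and $S=\mu(E)$. Lemma \ref{lem:subtract} with
$\rho(A)=\frac12\mu(A\cap E)$ shows that $S$ is unitarily equivalent to
$S(2I-S)^{-1}$. The difference of these two operators is $(S-S^2)(2I-S)^{-1}$,
which is positive and has trace zero. Hence $S=S^2$.
\end{proof}

\section{Application to UCP Maps}\label{sec:ucp}

Proper $C^*$-convex combinations and $C^*$-extreme points of the set of UCP
maps from a unital $C^*$-algebra into $\bh$ are defined as in Definition
\ref{def:extreme}. We use the operator valued Riesz representation theorem
(Chapter 4, \cite{Paulsen}) in the following form. Let $X$ be a compact
Hausdorff space and $\ox$ its Borel $\sigma$-algebra. Call a POVM $\mu$
\emph{regular} if all the measures $\mu_{h,k}=\langle h,\mu(\cdot)k\rangle$ are
regular. Then
\begin{equation}\label{eq:riesz}
 \langle h,\phi(f)k\rangle=\int_Xf\,d\mu_{h,k},\qquad f\in C(X),\ h,k\in\h,
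\end{equation}
defines a bijection between regular normalized POVMs $\mu$ and UCP maps
$\phi:C(X)\to\bh$. Under it, $\mu$ is spectral if and only if $\phi$ is a
$*$-homomorphism. We can now deduce (Theorem 7.7, \cite{BBK}).

\begin{theorem}
Let $\A$ be a commutative unital $C^*$-algebra whose spectrum is countable. A
UCP map $\phi:\A\to\bh$ is $C^*$-extreme if and only if it is a
$*$-homomorphism.
\end{theorem}

\begin{proof}
Write $\A=C(X)$ with $X$ countable. Every complex measure on $X$ is a norm
convergent sum of point masses and so is regular. Hence \eqref{eq:riesz} is a
bijection between all of $\px$ and the UCP maps. The formula is additive in
$\mu$ and carries $T^*\mu(\cdot)T$ to $T^*\phi(\cdot)T$. So the bijection
preserves proper $C^*$-convex combinations and unitary equivalence, and
therefore $C^*$-extremality. Now apply Theorem \ref{thm:atomic}.
\end{proof}

\section{Conclusion}

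The necessity in Theorem \ref{thm:atomic} uses only a small part of the
definition of $C^*$-extremality. It involves combinations of two terms, with
positive coefficients that are functions of a single value $\mu(E)$. From the
unitary equivalence of $\mu_-$ and $\mu$ it uses only that $\mu_-(E)$ and
$\mu(E)$ have the same spectrum. Consequently Theorems \ref{thm:key} and
\ref{thm:atomic} remain true if unitary equivalence in Definition
\ref{def:extreme} is weakened to approximate unitary equivalence. They also
hold, with the same proofs, when the values, coefficients and unitaries are all
required to lie in a fixed von Neumann algebra on $\h$.

\end{document}
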